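# A short proof of chaos for the bouncing ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ball bounces elastically under gravity $g$ on a racket whose height is a $1$-periodic function $f$. Marò proved that if $f\in C^2$, $\max\dot f\ge g/2$ and $\min\dot f\le -g/2$, then there are infinitely many disjoint compact sets on each of which some iterate of the impact map is semi-conjugate to a Bernoulli shift. We give a short, self-contained proof that uses only calculus and compactness. It also gives more: no iterate is needed, $C^1$ regularity suffices, the constant $g/2$ can be replaced by $g/4$, and the invariant sets lie in explicit velocity bands.

## 1. Introduction

Let $g>0$ and let $f\in C^1(\mathbb R)$ be $1$-periodic. Write
$$
f[s,t]=\frac{f(t)-f(s)}{t-s},\qquad L=\max|\dot f|,\qquad \mathbb T=\mathbb R/\mathbb Z .
$$
Suppose the ball leaves the racket at time $t_0$ with velocity $v_0$ relative to the racket. The next impact time $t_1>t_0$ and the relative velocity $v_1$ just after that impact satisfy
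$$
\begin{aligned}
t_1&=t_0+\tfrac2g\bigl(v_0-f[t_0,t_1]+\dot f(t_0)\bigr),\\
v_1&=v_0+\dot f(t_0)+\dot f(t_1)-2f[t_0,t_1]
\end{aligned}
\tag{1}
$$
(see [6, 8]). For large $v_0$ these equations define the *impact map* $P(t_0,v_0)=(t_1,v_1)$, where times are taken in $\mathbb T$. One may use the energy $E=v^2/2$ in place of $v$. Throughout, $\sigma$ denotes the shift $(\sigma d)_n=d_{n+1}$ on two-sided sequences, and sequence spaces carry the product topology.

Our aim is a simple proof of the following theorem.

**Theorem A** (Marò [8, Theorem 1]). *Let $f\in C^2$ be $1$-periodic with*
$$
\max\dot f\ge g/2,\qquad \min\dot f\le -g/2, \tag{2}
$$
*and let $\bar E$ be large. Then there are pairwise disjoint compact sets $\mathcal K_1,\mathcal K_2,\ldots\subset\{E>\bar E\}$ and positive integers $Q_i$ such that $P^{Q_i}$ leaves $\mathcal K_i$ invariant and is semi-conjugate on $\mathcal K_i$ to a Bernoulli shift.*

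### Previous results

Holmes [5] found chaotic dynamics in an approximate model with sinusoidal $f$. For the exact model, Pustyl'nikov [10] constructed unbounded orbits, and Ruiz-Herrera and Torres [11] obtained chaos for particular functions $f$ by a stretching method.

The proof of Theorem A in [8] has five stages.

1. It extends the generating function of $P$ to the whole plane by solving a wave equation.
2. It proves growth estimates for orbits of the extended map.
3. It glues periodic, accelerating and decelerating orbits into a subsolution and a supersolution.
4. It runs Angenent's construction [1], which takes two successive envelopes of translates and codes orbits by long blocks of impacts.
5. It tunes the parameters so that the resulting orbits avoid the region where the map was modified.

Later, Marò [9] obtained compact invariant sets of positive topological entropy when $f\in C^3$ and
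$$
\min\ddot f<-\frac{g}{1+\sqrt{1+g/\max\ddot f}}. \tag{3}
$$
That proof also extends the map. It then uses Birkhoff's theorem on invariant curves, a converse KAM criterion, Aubry–Mather theory and a theorem of Forni. Lamas and Marò [7] recently followed the same route for the Fermi–Ulam map. I know of no other approach in the literature that covers the functions satisfying (2).

### What is new

**Theorem 1.** *Let $f\in C^1$ be $1$-periodic, and let $N\ge1$ be an integer such that*
$$
\max\dot f\ge Ng/4,\qquad \min\dot f\le -Ng/4. \tag{4}
$$
*For every integer $m\ge 1+12L/g$ there are a compact set*
$$
K_m\subset\mathbb T\times\Bigl(\tfrac g2(m-1)-2L,\ \tfrac g2(m+N+1)+2L\Bigr) \tag{5}
$$
*in the $(t,v)$-cylinder with $P(K_m)=K_m$, and a continuous surjection*
$$
\pi:K_m\to\{m,\dots,m+N\}^{\mathbb Z}\qquad\text{with}\qquad \pi\circ P=\sigma\circ\pi .
$$

**Theorem 1 implies Theorem A, with every $Q_i=1$.** Condition (2) gives (4) with $N=1$. Take $m_1<m_2<\cdots$ large and far enough apart that the bands (5) are disjoint and lie above $v=\sqrt{2\bar E}$. Put $\mathcal K_i=K_{m_i}$. Passing from $v$ to $E$ is a homeomorphism on $v>0$, so it does not affect the conclusion. Condition (2) even allows $N=2$, which gives the shift on three symbols.

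The proof of Theorem 1 rests on one observation. Prescribe the integer number of racket periods for each flight. If *every* impact is placed at the phase where $\dot f$ is least, we get a subsolution of the equations of motion. If every impact is placed at the phase where $\dot f$ is greatest, we get a supersolution. This is the identity (9) below, and it makes all five stages above unnecessary. The proof uses no generating function, no symplectic structure and no cited result.

Theorem 1 does not supersede [9]. For $f\in C^3$, condition (4) forces $\min\ddot f<-g/2$ and hence (3), so positive entropy was already known in that case. The contribution here is the elementary proof, together with the explicit full-shift factor for $P$ itself and the lower regularity.

### Sources of the ideas

Sub- and supersolutions were used for monotone recurrences by Angenent [1], and for this problem by Marò [8]. The supremum argument in Step 3 is Perron's classical method. It proves the case we need of [1, Theorem 4.2]. The vanishing of $f[s,t]$ for integer $t-s$ is the resonance behind Pustyl'nikov's orbits [10]. Prescribing integer data and solving for the phases is familiar from the anti-integrable limit of Aubry and Abramovici [2, 4]. See [3] for a recent construction of this kind for billiards.

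## 2. Proof of Theorem 1

### Step 1. The map

For $s<t$ put
$$
U(s,t)=\tfrac g2(t-s)+f[s,t]-\dot f(s),\qquad
W(s,t)=\tfrac g2(t-s)-f[s,t]+\dot f(t).
$$
Then (1) is equivalent to
$$
v_0=U(t_0,t_1),\qquad v_1=W(t_0,t_1). \tag{6}
$$
Both functions are continuous and invariant under $(s,t)\mapsto(s+1,t+1)$. Both differ from $\frac g2(t-s)$ by at most $2L$. Differentiating $f[s,t]$ gives
$$
\partial_tU=\frac{W}{t-s},\qquad \partial_sW=-\frac{U}{t-s}.
$$
This yields the following monotonicity property.

**(M)** *In the region $t-s>4L/g$, the function $U$ is strictly increasing in $t$, and $W$ is strictly decreasing in $s$.*

Let $v_0>4L$. The equation $U(t_0,t_1)=v_0$ has a solution $t_1>t_0$, because $U(t_0,t)$ tends to $0$ as $t\downarrow t_0$ and to $\infty$ as $t\to\infty$. Every solution satisfies $\frac g2(t_1-t_0)\ge v_0-2L>2L$, so by (M) the solution is unique. Again by (M) and (6), the pair $(t_1,v_1)$ determines $t_0$, and hence $v_0$. Since all of this commutes with integer translations of time, $P$ is well defined and injective on $\mathbb T\times(4L,\infty)$.

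### Step 2. Equations for the phases

By (4) and periodicity, we can choose $a<b<a+1$ with
$$
\dot f(a)\le -Ng/4,\qquad \dot f(b)\ge Ng/4 .
$$
Call a sequence of integers $d=(d_n)_{n\in\mathbb Z}$ *admissible* if
$$
d_n\ge 1+12L/g\quad\text{and}\quad |d_n-d_{n-1}|\le N\qquad\text{for all }n .
$$
Given such a $d$, we look for phases $x=(x_n)\in[a,b]^{\mathbb Z}$ such that, up to an integer translation of time, the $n$-th flight starts at $x_n$ and ends at $x_{n+1}+d_n$.

Such a flight lasts longer than $d_n-1\ge12L/g$. So (M) applies to it, and its initial state
$$
z_n=\bigl(x_n \bmod 1,\ U(x_n,x_{n+1}+d_n)\bigr) \tag{7}
$$
lies in $\mathbb T\times(4L,\infty)$. For $p,q,r\in[a,b]$ define
$$
F_n(p,q,r)=U(q,r+d_n)-W(p,q+d_{n-1}).
$$
This function is continuous, and by (M) it is increasing in $p$ and in $r$. By (6), we have $P(z_{n-1})=z_n$ for all $n$ if and only if
$$
F_n(x_{n-1},x_n,x_{n+1})=0\qquad\text{for all }n\in\mathbb Z. \tag{8}
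$$

### Step 3. Solving the equations

**Lemma 2.** *For every admissible $d$, the system (8) has a solution $x\in[a,b]^{\mathbb Z}$.*

*Proof.* Since $f[c,c+k]=0$ for every positive integer $k$,
$$
F_n(c,c,c)=\tfrac g2(d_n-d_{n-1})-2\dot f(c). \tag{9}
$$
Therefore
$$
F_n(a,a,a)\ \ge\ 0\ \ge\ F_n(b,b,b)\qquad\text{for all }n.
$$
Let $S$ be the set of $y\in[a,b]^{\mathbb Z}$ such that $F_n(y_{n-1},y_n,y_{n+1})\ge0$ for all $n$. It contains the constant sequence $a$. Define
$$
x_n=\sup_{y\in S}y_n\in[a,b].
$$
Fix $n$. For every $y\in S$, monotonicity gives
$$
F_n(x_{n-1},y_n,x_{n+1})\ge F_n(y_{n-1},y_n,y_{n+1})\ge0 .
$$
Letting $y_n$ approach its supremum gives $F_n(x_{n-1},x_n,x_{n+1})\ge0$. Thus $x\in S$.

Suppose that $F_n(x_{n-1},x_n,x_{n+1})>0$ for some $n$. Then $x_n<b$, because
$$
F_n(x_{n-1},b,x_{n+1})\le F_n(b,b,b)\le0 .
$$
Increase $x_n$ slightly and leave the other entries fixed. The $n$-th inequality defining $S$ persists by continuity. Those with indices $n\pm1$ persist by monotonicity, and the rest are unchanged. The new sequence therefore lies in $S$, contradicting the definition of $x_n$. So $x$ solves (8). $\square$

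### Step 4. Coding

Let $A=\{m,\dots,m+N\}$. Every $d\in A^{\mathbb Z}$ is admissible. The set
$$
Y=\bigl\{(d,x)\in A^{\mathbb Z}\times[a,b]^{\mathbb Z}:\ (8)\text{ holds}\bigr\}
$$
is closed in a compact space, hence compact. The shift $\sigma$, acting on both sequences, maps $Y$ onto itself. Define $\Phi(d,x)=z_0$ by (7). Then $\Phi$ is continuous on $Y$, and $P\circ\Phi=\Phi\circ\sigma$ by Step 2.

The map $\Phi$ is injective. Indeed, $z_0$ determines every $z_n$, because $P$ is injective. The first coordinates of the $z_n$ determine $x$, because $b-a<1$. The second coordinates then determine $d$, by (M).

Hence $\Phi$ is a homeomorphism of $Y$ onto the compact set $K_m=\Phi(Y)$, and $P(K_m)=K_m$. The formula $\pi(\Phi(d,x))=d$ defines a continuous map $\pi:K_m\to A^{\mathbb Z}$ with $\pi\circ P=\sigma\circ\pi$. It is surjective by Lemma 2.

Finally, the flight time $x_1+d_0-x_0$ lies strictly between $m-1$ and $m+N+1$. Since $|U(s,t)-\frac g2(t-s)|\le 2L$, this gives (5). The proof of Theorem 1, and so of Theorem A, is complete. $\blacksquare$

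## 3. Further consequences

The following remarks are not needed for the proof above.

**Entropy and periodic orbits.** Topological entropy does not increase under factor maps, so $h_{\rm top}(P|_{K_m})\ge\log(N+1)$. Under (2) this is at least $\log3$, by taking $N=2$.

The solution $x(d)$ built in Lemma 2 is the greatest element of $S$, so $x(\sigma d)=\sigma x(d)$. If $d\in A^{\mathbb Z}$ satisfies $\sigma^kd=d$, then $\Phi(d,x(d))$ is therefore fixed by $P^k$. Thus $P^k$ has at least $(N+1)^k$ fixed points in $K_m$, for every $k\ge1$.

**The meaning of the hypothesis.** Lemma 2 does not require $d$ to be bounded. This gives a dynamical characterization of (4), and shows that the constant $Ng/4$ cannot be lowered in Lemma 2.

**Proposition 3.** *Let $f\in C^1$ be $1$-periodic and let $N\ge1$ be an integer. Then (4) holds if and only if there is a two-sided orbit whose flight times $\tau_n=t_{n+1}-t_n$ satisfy $\tau_n=N|n|+O(1)$.*

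*Proof.* If (4) holds, apply Lemma 2 to $d_n=m+N|n|$ with $m$ large.

Conversely, along any orbit we have $U(t_n,t_{n+1})=W(t_{n-1},t_n)$, that is,
$$
\tfrac g2(\tau_n-\tau_{n-1})=2\dot f(t_n)-f[t_{n-1},t_n]-f[t_n,t_{n+1}].
$$
If $\tau_n=N|n|+O(1)$, the divided differences tend to $0$ as $|n|\to\infty$, because $f$ is bounded. Averaging over $1\le n\le k$ and letting $k\to\infty$ gives $Ng/2\le2\max\dot f$. Averaging over $-k<n\le0$ gives $-Ng/2\ge2\min\dot f$. $\square$

**Inelastic impacts.** The proof never uses area preservation. With a coefficient of restitution $\rho\in(0,1]$, the function $W$ is replaced by $\rho W$ in (6) and in the definition of $F_n$. Monotonicity and injectivity are unaffected, and (9) becomes
$$
F_n(c,c,c)=\tfrac g2(d_n-\rho d_{n-1})-(1+\rho)\dot f(c).
$$
Assume (2), and choose $a<b<a+1$ with $\dot f(a)\le-g/2$ and $\dot f(b)\ge g/2$. If $d\in\{m,m+1\}^{\mathbb Z}$ and $\rho\ge m/(m+1)$, then
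$$
-1\le d_n-\rho d_{n-1}\le1+(1-\rho)m\le1+\rho .
$$
So $F_n(a,a,a)\ge0\ge F_n(b,b,b)$, and Steps 3 and 4 apply unchanged. Hence, under (2), the conclusion of Theorem 1 with $N=1$ holds for the inelastic map whenever $m\ge1+12L/g$ and $m/(m+1)\le\rho\le1$.
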